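# Breathers in arbitrary inhomogeneous Klein-Gordon chains: an analysis via complex solutions

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider an infinite chain of anharmonic oscillators whose masses, on-site potentials and coupling constants vary from site to site between fixed positive bounds. No periodicity, convergence or statistical property of these sequences is assumed. For the hard quartic potential, we prove that infinitely many exact breathers exist at every frequency above the phonon spectrum, and that every interval of a fixed length contains the centre of one of them. The only further hypothesis is an explicit inequality. It holds at any coupling for weakly inhomogeneous chains, and for arbitrary disorder in the harmonic stiffnesses and couplings. For a general analytic potential and a narrow phonon spectrum we obtain the same conclusion up to the spectral edge. In the main step we show that a continuous family of breathers would extend to a Riemann surface on which the amplitudes are bounded, while all bounded holomorphic functions on it are locally constant.

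## 1. Introduction

Discrete breathers are time-periodic, spatially localized motions of nonlinear lattices. Their existence is well understood in periodic media. However, disordered crystals and biological molecules are not periodic, and one would like to know which inhomogeneities are compatible with breathers. We study this question for the Klein-Gordon chain

$$M_n\ddot x_n+D_nA_nV'(A_nx_n)=K_n(x_{n+1}-x_n)-K_{n-1}(x_n-x_{n-1}),\qquad n\in\mathbb Z, \tag{1}$$

where $V'(0)=0$ and $V''(0)=1$.

For translation invariant lattices, breathers have been constructed by continuation from zero coupling [3], by variational methods [6], and at small amplitude [1, 2, 7, 8]. Sepulchre and MacKay [4] extended the continuation method to disordered lattices. There the frequency is fixed first, and the coupling is then taken small. Albanese and Fröhlich [5] treated a class of random systems for Cantor sets of frequencies. For discrete Schrödinger equations, variational methods are available for periodic [9] or confining [10] coefficients.

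The closest work is that of James, Sánchez-Rey and Cuevas [1]. For weak inhomogeneities and frequencies near a band edge, they reduce the small periodic solutions of (1) to a nonautonomous planar map. They analyse the homoclinic orbits of a truncation of this map when there are finitely many defects, which gives approximate breathers. Persistence for the full system is left open in their preprint. The journal version proves it for a family centred on a single impurity.

In this paper we obtain exact breathers without any assumption on the number or arrangement of the defects (theorem 1). A special case is the standard disordered chain

$$\ddot x_n+\epsilon_nx_n+x_n^3=K_n(x_{n+1}-x_n)-K_{n-1}(x_n-x_{n-1}). \tag{2}$$

*For all sequences $\epsilon_n,K_n$ lying between two positive constants, and every frequency above the phonon spectrum, system (2) has infinitely many exponentially localized breathers, and their centres leave no arbitrarily long gap in $\mathbb Z$.* There is no small parameter here and no exceptional set of chains or frequencies. The theorem also covers all weakly inhomogeneous hard quartic chains and, for narrow spectra, general analytic potentials such as the Morse potential.

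This property depends on discreteness in an essential way. The continuum envelope equation $-\beta''+v(x)\beta=\beta^3$ has no nonzero localized solution if $v'>0$, because multiplication by $\beta'$ gives $\int v'\beta^2=0$. For continuous problems of this kind, Alessio, Caldiroli and Montecchiari [11] obtained infinitely many solutions for an open dense set of bounded coefficients. We use the same general idea of transferring solutions from the limit problems at infinity. To reach *every* chain, one has to exclude continuous families of breathers in all limit chains, although the pinning forces may be extremely small near a band edge.

This exclusion is the main new step (theorem 2). It is inspired by Ushiki's theorem on the absence of saddle connections for entire planar maps [12]. That theorem does not apply here, since the spatial recurrence is nonautonomous, infinite-dimensional and ill-posed, and its centre manifolds are not known to be analytic. We work directly with complex solutions of (1). They are confined by an estimate similar to the escape estimate for Hénon maps [13], and their higher harmonics are controlled by a Fourier argument of the kind used for inertial manifolds [14].

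The paper is organized as follows. Section 2 gives the setting and the results. Section 3 contains bounds on complex solutions, and section 4 shows that these solutions are isolated. Breathers are constructed in section 5. Section 6 returns to the regime of [1].

## 2. Existence result for arbitrary inhomogeneities

### 2.1 Assumptions on the chain

A *chain* is a sequence $\xi=(M_n,D_n,A_n,K_n)_{n\in\mathbb Z}$ with all entries in a fixed interval $[\Lambda^{-1},\Lambda]$. The linearization of (1) reads $\ddot x+Jx=0$, where $J$ is positive and self-adjoint for the weights $M_n$. We denote the extreme points of its spectrum by $\omega_{\min}^2$ and $\omega_{\max}^2$, and set

$$h=V^{(4)}(0)-\tfrac53V^{(3)}(0)^2,\qquad \sigma=\operatorname{sign}h .$$

We look for breathers of frequency $\omega>0$ under one of two assumptions.

**Assumption (H1).** *One has $V(x)=x^2/2+x^4/4$ and $\omega>\omega_{\max}$. The numbers $\alpha_n=(M_n/D_n)^{1/2}A_n^{-2}$ satisfy*

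$$K_n(\alpha_{n+1}-\alpha_n)-K_{n-1}(\alpha_n-\alpha_{n-1})\le D_nA_n^2\alpha_n,\qquad n\in\mathbb Z. \tag{3}$$

Condition (3) does not involve $\omega$. It holds for (2), where $\alpha_n=1$. It also holds for all uniformly small perturbations of a homogeneous chain, whatever its coupling. If only the masses vary and $\Omega^2=DA^2/K$, it suffices that the ratios of neighbouring masses be at most $(1+\Omega^2/2)^2$.

**Assumption (H2).** *The potential $V$ is analytic near $0$ and $h\ne0$. One has $\omega>\omega_{\max}$ if $h>0$, and $\omega<\omega_{\min}$ if $h<0$. For all $n$,*

$$|D_nA_n^2-M_n\omega^2|+K_n\Big(1+\frac{A_n}{A_{n+1}}\Big)+K_{n-1}\Big(1+\frac{A_n}{A_{n-1}}\Big)\le\delta M_n\omega^2 .$$

Here $\delta=\rho^3$, where $\rho>0$ is a small constant, fixed in the proofs, which depends **only on $V$**. In particular, $\omega$ may be arbitrarily close to the spectrum at a fixed coupling.

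### 2.2 The Klein-Gordon system in a space of complex loops

Set $x_n(t)=d_ny_n(\omega t)$, with $d_n=\omega\alpha_n$ under (H1) and $d_n=1/A_n$ under (H2). Equation (1) becomes

$$\mathcal F(y):=(\mathcal D+L)y-f(y)=0, \tag{4}$$

where $\mathcal D=-\partial_t^2-1$, $(Ly)_n=a_ny_n+p_ny_{n+1}+q_ny_{n-1}$, and

$$\nu_n=\frac{D_nA_n^2}{M_n\omega^2},\quad a_n=1-\nu_n-\frac{K_n+K_{n-1}}{M_n\omega^2},\quad p_n=\frac{K_nd_{n+1}}{M_n\omega^2d_n},\quad q_n=\frac{K_{n-1}d_{n-1}}{M_n\omega^2d_n}.$$

The nonlinearity is $f_n(u)=u^3$ under (H1) and $f_n(u)=\nu_n(V'(u)-u)$ under (H2).

The operator $L$ is conjugate to $1-J/\omega^2$ and is self-adjoint for the weights $\mu_n=M_nd_n^2$. Hence $\sigma L\ge\gamma$ for some $\gamma>0$. Moreover,

$$\begin{aligned}&\text{(H1):}\quad a_n\geq 0,\qquad a_n+p_n+q_n\le1,\qquad p_{n-1}q_n\le\tfrac14,\\ &\text{(H2):}\quad |a_n|+p_n+q_n\le\delta,\qquad|\nu_n-1|\le\delta .\end{aligned} \tag{5}$$

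The second inequality under (H1) is (3). The other two follow from $0\le L\le1$, since $(p_{n-1}q_n)^{1/2}$ is an entry of $L-\frac12$ in an orthonormal basis. By Schur's test, $L$ has norm at most $1$ (respectively $\delta$) in $\ell^\infty$ and in the weighted space $\ell^2_\mu$. This remains true for sequences with values in a Banach space.

Fix $V,\omega,\Lambda,\gamma$, and let $\Xi$ be the set of chains satisfying the chosen assumption and $\sigma L\ge\gamma$. It is invariant under the index shifts $\tau_m$. It is compact for pointwise convergence, because the last inequality can be tested on finitely supported sequences.

Write $c_j=\cos jt$. Let $\mathbb A$ be the space of **complex** series $u=\sum_{j\ge0}u^{(j)}c_j$ with $\|u\|=\sum|u^{(j)}|<\infty$. Under (H1) we keep only odd $j$, a restriction preserved by $f$. The norm is submultiplicative. We denote by $\mathbb A^2$ the space with norm $\|u\|+\|u''\|$, which embeds compactly in $\mathbb A$. The corresponding $L^2$ space is $\mathbb H$, with $|u|_2^2=\frac1\pi\int_0^{2\pi}|u|^2$. We set

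$$X=\ell^2(\mathbb Z,\mathbb A),\qquad Y=\ell^2(\mathbb Z,\mathbb A^2),\qquad y_n=\beta_nc_1+w_n,\qquad w_n=\Pi y_n,$$

where $\Pi$ removes the first harmonic.

The operator $\mathcal D+L:Y\to X$ is invertible. Indeed it equals $L$ on the first harmonic. On the other harmonics a Neumann series applies, since $\|\mathcal D^{-1}\Pi\|\le1/8$ under (H1) and $\|\mathcal D^{-1}\Pi\|\le1$ under (H2). The inverse $\mathcal G_\xi$ is bounded uniformly on $\Xi$, and it is strongly continuous in $\xi$ by the resolvent identity.

The map $\mathcal F:Y\to X$ is holomorphic (for $\sup\|y_n\|$ small under (H2)). Multiplication by $f'(y)$ is compact from $Y$ to $X$, so $D\mathcal F(y)$ is Fredholm of index $0$.

Finally we define a closed convex neighbourhood $\mathcal B$ of $0$ in $\mathbb A$:

$$\begin{aligned}&\text{(H1):}\quad \mathcal B=\{\beta c_1+uc_3+v:\ |\beta|\le R,\ |u|\le0.1,\ \|v\|\le0.01\},\qquad R=1.22,\\ &\text{(H2):}\quad \mathcal B=\{\beta c_1+w:\ |\beta|\le\rho,\ \|w\|\le\rho\}.\end{aligned}$$

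Here $v$ contains the harmonics $j\ge5$ and $w=\Pi w$. We denote by $\mathcal S=\mathcal S_\xi$ the set of complex solutions $y\in Y$ of (4) with $y_n\in\mathcal B$ for all $n$.

### 2.3 Statement of the results

**Theorem 1.** *Assume (H1) or (H2). There exist $c,C,\kappa>0$, depending only on $V,\omega,\Lambda,\gamma$, with the following property. For every chain $\xi\in\Xi$ and every $m\in\mathbb Z$, system (1) has a real solution*

$$x_n(t)=d_n\big(\beta_n\cos\omega t+w_n(\omega t)\big),$$

*even in $t$ and of minimal period $2\pi/\omega$, such that*

*i) $|x_n(t)|+|\dot x_n(t)|\le Ce^{-\kappa|n-m|}$ for all $n$ and $t$;*

*ii) $\sup_n|\beta_n|\ge c$ and $\sup_n\|w_n\|\le\frac1{10}\sup_n|\beta_n|$.*

By i) and ii), the maximum of $|\beta_n|$ is attained within a fixed distance of $m$. Thus there are infinitely many distinct breathers, and every sufficiently long interval contains the centre of one. Property ii) also shows that they are dominated by the frequency $\omega$ itself, rather than by its multiples.

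**Theorem 2.** *Assume (H1) or (H2). Every element of $\mathcal S_\xi$ is isolated among the complex solutions of (4) in $Y$.*

## 3. A priori bounds for complex solutions

In this section we show that solutions in $\mathcal S$ never touch the boundary of $\mathcal B$, and we give a compactness property.

### 3.1 Case of the quartic potential

**Lemma 1.** *Assume (H1).*

*i) If $y\in\mathcal S$, then every $y_n$ is interior to $\mathcal B$, and $\sup\|w_n\|\le\frac1{10}\sup|\beta_n|$.*

*ii) If $y\in Y$ is a real solution with $\frac1\pi\int_0^{2\pi}y_n^4\le\frac43$ for all $n$, then $y\in\mathcal S$.*

**Proof.** For $|\beta|\le R$, $|u|\le r$ and $\|v\|\le s$, one has

$$\begin{aligned}(\beta c_1+uc_3+v)^3={}&\tfrac14\beta^3(3c_1+c_3)+\tfrac34\beta^2u(c_1+2c_3+c_5)+\tfrac34\beta u^2(2c_1+c_5+c_7)\\&+\tfrac14u^3(3c_3+c_9)+3\beta^2c_1^2v+E,\end{aligned}$$

with $\|E\|\le e(r,s):=(R+r+s)^3-(R+r)^3-3R^2s$. The function $c_1^2v$ has no first harmonic, and its third harmonic is $v^{(5)}/4$. Therefore the third harmonic of the cube, and the norm of its harmonics $j\ge5$, are bounded respectively by

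$$\begin{aligned}\Theta_3(r,s)&=\tfrac14R^3+\tfrac32R^2r+\tfrac34r^3+\tfrac34R^2s+e(r,s),\\ \Theta_5(r,s)&=\tfrac34R^2r+\tfrac32Rr^2+\tfrac14r^3+3R^2s+e(r,s).\end{aligned}$$

These polynomials have nonnegative coefficients. One finds $e(0.1,0.01)=0.008017$ and

$$\Theta_3(0.1,0.01)<0.698,\quad\Theta_5(0.1,0.01)<0.183,\quad\Theta_3(0.17,0.06)<1,\quad\Theta_5(0.17,0.16)<1.29. \tag{6}$$

For a solution $y$, put $b=\sup|\beta_n|$, $r=\sup|u_n|$ and $s=\sup\|v_n\|$. If $b\le R$, then (4) and (5) give

$$7r\le\Theta_3(r,s),\qquad23s\le\Theta_5(r,s). \tag{7}$$

i) Let $y\ne0$ and $\theta=\max(b/R,10r,100s)\in(0,1]$. Since $y_n/\theta\in\mathcal B$, homogeneity of the cube gives $7r\le0.698\,\theta^3$ and $23s\le0.183\,\theta^3$. Hence $10r<\theta$ and $100s<\theta$, so $b=\theta R$ and $r+s\le b/10$.

If $\theta=1$, then $|\beta_n|=R$ at some site. There the first harmonic of $y_n^3$ has modulus at least

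$$\tfrac34R^3-\tfrac34R^2(0.1)-\tfrac32R(0.1)^2-0.008017=1.223939>R\ge|(L\beta)_n|.$$

This contradicts (4), so $\theta<1$.

ii) Hölder's inequality gives $|(y_n^3)^{(j)}|\le(4/3)^{3/4}(3/4)^{1/4}<1.16$. Hence $\sup_n|y_n^{(j)}|\le1.16/(j^2-2)$ for $j\ge3$. It follows that $r<0.17$ and $s\le1.16\cdot\frac{24}{23}\cdot\frac18<0.16$. By convexity of the fourth power,

$$\tfrac43\ge\tfrac1\pi\int_0^{2\pi} y_n^4\ge\tfrac34\beta_n^4+\beta_n^3u_n .$$

Since $R^3(\frac34R-0.17)>1.35$, we obtain $b<R$. Now (6) and (7) give $s<0.06$.

Consider the segment $P_\theta=(0.1,0.01)+\theta(0.07,0.05)$, $0\le\theta\le1$. By (6), the componentwise inequality $(\Theta_3/7,\Theta_5/23)(P_\theta)<P_\theta$ holds at both ends. By convexity in $\theta$ it holds on the whole segment. In view of (7), $(r,s)\le P_\theta$ thus implies $(r,s)<P_\theta$. Starting from $\theta=1$, we conclude that $(r,s)\le P_0$. $\Box$

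### 3.2 Case of a narrow phonon spectrum

In this subsection all constants depend only on $V$. The norms of $\ell^2_\mu$ and $\ell^\infty$ are written $\|\cdot\|_2$ and $\|\cdot\|_\infty$.

Let $\beta\in\ell^2$ be complex with $\|\beta\|_\infty<2\rho$, and consider the equation

$$w=(\mathcal D+L)^{-1}\Pi f(\beta c_1+w).$$

For small $\rho$, its right side maps the set $\|w\|_\infty\le\rho$ into itself, with Lipschitz constant $O(\rho)$ in both norms. There is thus a unique solution $w(\beta)$ in this set. It is holomorphic in $\beta$ and real for real $\beta$. We write $y(\beta)=\beta c_1+w(\beta)$. The contraction property also gives, with the weights $\mu_n$ in the norms,

$$\|z-y(z^{(1)})\|_Y\le C\|\Pi\mathcal F(z)\|_X\quad\text{for all }z\in Y\text{ with values in }\mathcal B. \tag{8}$$

Let $w^0=\frac12V^{(3)}(0)\beta^2\mathcal D^{-1}c_1^2=\frac12V^{(3)}(0)\beta^2(-\frac12+\frac16c_2)$. The fixed point equation and (5) yield

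$$\|w\|_k\le C\|\beta^2\|_k,\qquad\|w-w^0\|_k\le C\rho\|\beta^2\|_k,\qquad k=2,\infty .$$

The first harmonic of $V^{(3)}(0)\beta c_1w^0+\frac16V^{(4)}(0)\beta^3c_1^3$ is $h\beta^3/8$. Hence $f(y(\beta))^{(1)}=h\beta^3/8+\mathcal R$, with

$$|\mathcal R_n|\le C\big(|\beta_n|\,\|w_n-w_n^0\|+\|w_n\|^2+\rho|\beta_n|^3\big).$$

Consequently,

$$\|\mathcal R\|_\infty\le C\rho\|\beta\|_\infty^3,\qquad\sum\mu_n|\beta_n\mathcal R_n|\le C\rho\sum\mu_n|\beta_n|^4. \tag{9}$$

**Lemma 2.** *The conclusion of lemma 1-i) holds under (H2).*

**Proof.** If $y\in\mathcal S$, then $y=y(\beta)$ and $L\beta=h\beta^3/8+\mathcal R$. With $b=\|\beta\|_\infty$ this gives $(|h|/8-C\rho)b^3\le\rho^3b$. For small $\rho$ we obtain $b\le C\rho^{3/2}<\rho$ and $\|w\|_\infty\le Cb^2\le b/10$. $\Box$

Elements of $Y$ tend to $0$ at infinity. Lemmas 1 and 2 therefore show that **$\mathcal S$ is both open and closed in the set of all solutions in $Y$**.

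### 3.3 Decay and compactness

**Lemma 3.** *There exist $\eta_0,\kappa>0$ and constants $C_N$, independent of $\xi\in\Xi$, such that the following holds. If $y\in\mathcal S_\xi$ and $\|y_n\|\le\eta_0$ for $|n|\ge N$, then*

$$\|y_n\|+\|y_n''\|\le C_Ne^{-\kappa|n|}.$$

*For fixed $\xi$ and $N$, these solutions form a compact subset of $Y$.*

**Proof.** Conjugation by the bounded weight $e^{\kappa\min(|n|,k)}$ changes $L$ by $O(\kappa)$, uniformly in $k$. For small $\kappa$, the operator $\mathcal G_\xi$ is thus uniformly bounded in the weighted norms.

In the equation $y=\mathcal G_\xi f(y)$, the terms with $|n|\ge N$ satisfy $\|f_n(y_n)\|\le C\eta_0\|y_n\|$ and can be absorbed in the left side. The other terms are bounded because $\mathcal B$ is bounded. Letting $k\to\infty$ gives the estimate. It implies compactness in $X$, and the equation then gives compactness in $Y$. $\Box$

## 4. Absence of continuous families of breathers

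We first show that a solution in $\mathcal S$ is determined by a single amplitude in one of its tails. We then use this amplitude as a conformal coordinate.

### 4.1 Separation of the harmonics

A sequence of continuous functions $W_n(t)$ is called *admissible* if multiplication by $W_n$ preserves $\mathbb H$ and $|W_n(t)|\le\sup_{u\in\mathcal B}|f_n'(u(t))|$.

Set $\lambda=5.1$ under (H1) and $\lambda=1/2$ under (H2). Define decreasing weights by $\varpi_0=1$ and $\varpi_{n+1}=\varpi_np_n/\lambda$. With $(S\psi)_n=\psi_{n+1}$ one has

$$T:=\varpi(\mathcal D+L-W)\varpi^{-1}=\mathcal D+a_n-W_n+\lambda S+k_nS^{-1},\qquad k_n=p_{n-1}q_n/\lambda .$$

**Lemma 4.** *There exists $C$ such that $\|\psi\|\le C\|T\psi\|$ in $\ell^2(\mathbb Z,\mathbb H)$, for every admissible $W$ and all $\psi$ with $\psi,\psi''\in\ell^2(\mathbb Z,\mathbb H)$.*

**Proof.** Under (H2), the Fourier transform in $n$ turns $\mathcal D+\lambda S$ into multiplication by $j^2-1+z$ with $|z|=\frac12$. Its inverse has norm at most $2$, and the remaining terms of $T$ are $O(\rho)$.

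Under (H1), write $T=T_0+T_1$ with $T_0=\mathcal D+\frac12+\lambda S$. By the Cauchy-Schwarz inequality,

$$|W_n|\le3(1.22|c_1|+0.1|c_3|+0.01)^2\le4(1.22c_1^2+0.1c_3^2+0.01)=2.68+2.44c_2+0.2c_6 .$$

Moreover $|a_n-\frac12|\le\frac12$ and $k_n\le0.05$. Hence

$$|(T_1\psi,\chi)|\le\|g^{1/2}\psi\|\,\|g^{1/2}\chi\|,\qquad g=3.23+2.44c_2+0.2c_6 .$$

One has $0<g\le5.87$ and

$$gc_1=4.45c_1+1.22c_3+0.1(c_5+c_7),\qquad gc_3=1.22c_1+3.33c_3+1.22c_5+0.1c_9 .$$

For $\phi=\phi_1c_1+\phi_3c_3+v$, the terms of $(g\phi,\phi)$ coupling $v$ to $\phi_1,\phi_3$ are therefore bounded by

$$0.02|\phi_1|^2+|v|_2^2+0.12|\phi_3|^2+12.5|v|_2^2 .$$

Thus $g\le\Gamma$ as operators on $\mathbb H$, where

$$\Gamma=\Gamma_0\oplus19.37,\qquad\Gamma_0=\begin{pmatrix}4.47&1.22\\1.22&3.45\end{pmatrix},\qquad\det\Gamma_0=13.9331 .$$

It follows that $\|\Gamma^{-1/2}T_1\Gamma^{-1/2}\|\le1$. It now suffices to prove that $\|\Gamma^{1/2}T_0^{-1}\Gamma^{1/2}\|<1$.

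The symbol of $T_0$ on the harmonic $j$ is $m_j=j^2-\frac12-z$, with $|z|=5.1$. For $j\ge5$ one has $|m_j|\ge19.4>19.37$. It remains to consider the matrix

$$B=\Gamma_0^{1/2}\operatorname{diag}(m_1^{-1},m_3^{-1})\Gamma_0^{1/2}.$$

Writing $\operatorname{Re}z=5.1-x$ with $x\ge0$, we have

$$|m_1|^2=21.16+x,\qquad|m_3|^2=11.56+17x,\qquad\operatorname{Re}(m_1\bar m_3)=-15.64+9x .$$

Therefore $|\det B|\le13.9331/15.64<1$, and

$$\begin{aligned}|m_1m_3|^2\det(I-B^*B)={}&|m_1m_3|^2-4.47^2|m_3|^2-3.45^2|m_1|^2\\&-2(1.22)^2\operatorname{Re}(m_1\bar m_3)+13.9331^2\\ \ge{}&2.46-7.09x+17x^2>0 .\end{aligned}$$

Both singular values of $B$ lie on the same side of $1$, and their product is less than $1$. Hence $\|B\|<1$, uniformly on the compact circle $|z|=5.1$. $\Box$

**Lemma 5.** *There exist $\varepsilon_0,C_0>0$ with the following property. Let $\phi\in Y$ solve $(\mathcal D+L-W)\phi=0$, where $W$ is admissible and $|W_n|\le\varepsilon_0$ for $n\le N$. Then*

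$$\Big(\sum_{n\le N}|\phi_n|_2^2\Big)^{1/2}\le C_0|\phi_N^{(1)}| .$$

*In particular, $\phi_N^{(1)}=0$ implies $\phi=0$. The same holds with $n\ge N$ in place of $n\le N$.*

**Proof.** Take $N=0$. Denote the left side by $U$, and put $\varepsilon=|\phi_0^{(1)}|+\varepsilon_0U$.

One has $\|\mathcal D^{-1}\Pi\|(\sup|a_n|+\lambda+\sup k_n)<1$. A Neumann series thus gives a sequence $(\tilde\phi_n)_{n\le0}$ without first harmonic such that

$$\tilde\phi_0=\Pi\phi_0,\qquad((\mathcal D+L)\tilde\phi)_n=0\quad(n<0),\qquad\varpi\tilde\phi,\ \varpi\tilde\phi''\in\ell^2 .$$

On $n<0$, the difference $\phi-\tilde\phi$ solves a Dirichlet problem for $\mathcal D+L$, with source $W\phi$ and boundary value $\phi_0^{(1)}c_1$. The compression of $L$ to this half-line keeps its norm bound and the inequality $\sigma L\ge\gamma$. The Dirichlet problem is thus invertible, and $\phi-\tilde\phi$ has norm at most $C\varepsilon$ in $\ell^2(\{n\le0\},\mathbb H)$.

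Extend $\tilde\phi$ by $\tilde\phi_n=\phi_n$ for $n>0$, and let $\tilde W=W1_{n>0}$. Then $(\mathcal D+L-\tilde W)\tilde\phi$ vanishes except at $n=0,1$. At these two sites it is $O(\varepsilon)$, since $\mathcal Dc_1=0$. Lemma 4 gives $\|\varpi\tilde\phi\|\le C\varepsilon$. As $\varpi_n\ge1$ for $n\le0$, we obtain $U\le C\varepsilon$, which proves the estimate for small $\varepsilon_0$.

If $\phi$ vanishes on $n\le0$, it vanishes everywhere because $p_n>0$. The last statement follows from the reflection $n\to-n$, which preserves (5). $\Box$

The difference of two elements $y,\tilde y$ of $\mathcal S$ solves the equation of lemma 5 with

$$W_n=\int_0^1f_n'(\tilde y_n+\theta(y_n-\tilde y_n))\,d\theta .$$

This sequence is admissible since $\mathcal B$ is convex. By (4), the $y_n$ are uniformly bounded in $\mathbb A^2$, so $\|y_n\|$ is small whenever $|y_n|_2$ is small. We can therefore fix $\eta>0$ such that $|y_n|_2\le\eta$ implies $\|y_n\|\le\eta_0$, and such that on the set

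$$\mathcal S_N^-=\{y\in\mathcal S:\ |y_n|_2\le\eta\text{ for all }n\le N\}$$

one has the following property:

$$y\mapsto\beta_N\text{ is injective},\qquad\sup_{n\le N}|y_n|_2\le C_0|\beta_N| . \tag{10}$$

The analogous property holds on the set $\mathcal S_N^+$ defined with $n\ge N$. Applying lemma 5 with $W=f'(y)$ and $N$ sufficiently negative, we also get

$$\dim\ker D\mathcal F(y)\le1\quad\text{for all }y\in\mathcal S. \tag{11}$$

### 4.2 Proof of theorem 2

Let $Z$ be the set of non-isolated points of $\mathcal S$. It is closed in $Y$. Since $\mathcal S$ is open in the set of solutions, we have to show that $Z$ is empty.

At a point of $Z$, the kernel of $D\mathcal F$ has dimension exactly one, by (11) and the inverse function theorem. By Lyapunov-Schmidt reduction, the nearby solutions are the zeros of one holomorphic function on a holomorphically embedded disc. These zeros accumulate at the centre, so the function vanishes identically. Hence $Z$, if nonempty, is a Riemann surface without boundary, possibly disconnected. Every amplitude $\beta_m$ is a bounded holomorphic function on $Z$.

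We now construct cut-off functions on $Z$ with small Dirichlet integral. Let $\eta'=\eta/(2C_0)$ and $0<\varepsilon<\eta'$, and set

$$\theta(z)=\min\Big(1,\frac{\log^+(\eta'/|z|)}{\log(\eta'/\varepsilon)}\Big),\qquad\text{so that}\qquad\int_{\mathbb C}|\nabla\theta|^2=\frac{2\pi}{\log(\eta'/\varepsilon)} .$$

Define $\chi^-=\theta(\beta_{-N})$ on $Z\cap\mathcal S^-_{-N}$, and $\chi^-=0$ elsewhere on $Z$. By (10), $\chi^-$ vanishes wherever $\sup_{n\le-N}|y_n|_2>\eta/2$. It is therefore locally Lipschitz on $Z$.

The Dirichlet integral is conformally invariant, and $\beta_{-N}$ is injective on $\mathcal S^-_{-N}$. Hence

$$\int_Z|\nabla\chi^-|^2\le\frac{2\pi}{\log(\eta'/\varepsilon)}.$$

Define $\chi^+$ in the same way from $\beta_N$ and $\mathcal S_N^+$, and let $\chi=\chi^-\chi^+$. By lemma 3, $\chi$ has compact support. Its Dirichlet integral is at most $8\pi/\log(\eta'/\varepsilon)$, **independently of $N$**.

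Let $\Delta\subset Z$ be a closed coordinate disc. It is compact in $Y$, so its elements have uniformly small tails. Thus $\chi=1$ on $\Delta$ if $N$ is large enough, depending on $\varepsilon$. For the harmonic function $u=\operatorname{Re}\beta_m$, integration by parts gives

$$\int_Z\chi^2|\nabla u|^2=-2\int_Z\chi u\,\nabla\chi\cdot\nabla u .$$

By the Cauchy-Schwarz inequality,

$$\int_\Delta|\nabla u|^2\le4\sup_Zu^2\int_Z|\nabla\chi|^2\le\frac{32\pi\sup_Zu^2}{\log(\eta'/\varepsilon)} .$$

Letting $\varepsilon\to0$, we find that every $\beta_m$ is constant on $\Delta$. This contradicts the injectivity in (10). $\Box$

## 5. Exact breathers for an inhomogeneous lattice

A given chain need not possess a ground state. We show that some limit of its translates has one, and that theorem 2 makes this solution persistent.

### 5.1 Ground states of limit chains

In this section all sequences are real. We use the pairing and the action

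$$\langle y,z\rangle=\sum_n\frac{\mu_n}\pi\int_0^{2\pi}y_nz_n,\qquad\mathcal A(y)=\tfrac12\langle(\mathcal D+L)y,y\rangle-\sum_n\frac{\mu_n}\pi\int_0^{2\pi}F_n(y_n),$$

where $F_n'=f_n$ and $F_n(0)=0$. One has $D\mathcal A(y)\phi=\langle\mathcal F(y),\phi\rangle$.

**Lemma 6.** *Every nonempty closed shift-invariant set $\Xi'\subset\Xi$ contains a chain $\zeta$ with a real solution $y^*\in\mathcal S_\zeta\setminus\{0\}$ such that*

$$\sigma\big(\mathcal A_\zeta(y)-\mathcal A_\zeta(y^*)\big)\ge-C\|\mathcal F_\zeta(y)\|_X^2 \tag{12}$$

*for all real $y$ close to $y^*$ in $Y$.*

**Proof under (H1).** We use concentration-compactness [15]. Work in $\ell^2(\mathbb Z,H^1)$, restricted to cosine series with odd harmonics, and set

$$\mathcal Q_\xi(y)=\langle(\mathcal D+L)y,y\rangle,\qquad\mathcal P_\xi(y)=\langle y^3,y\rangle,\qquad I=\inf_{\xi\in\Xi',\,y\ne0}\frac{\mathcal Q_\xi(y)}{\mathcal P_\xi(y)^{1/2}} .$$

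The forms $\mathcal Q_\xi$ are uniformly equivalent to the squared norm, so $I>0$.

Take a minimizing sequence $(\xi_k,y^k)$ with $\mathcal P_{\xi_k}(y^k)=1$. It is bounded, hence $1\le C\sup_{n,t}|y_n^k(t)|^2$. After shifts and extraction, $\xi_k\to\zeta\in\Xi'$ and $y^k\rightharpoonup y\ne0$, with uniform convergence at each site. Weak convergence and the Brezis-Lieb lemma [16] give

$$\begin{aligned}\mathcal Q_{\xi_k}(y^k)&=\mathcal Q_\zeta(y)+\mathcal Q_{\xi_k}(y^k-y)+o(1),\\ 1&=\mathcal P_\zeta(y)+\mathcal P_{\xi_k}(y^k-y)+o(1).\end{aligned}$$

With $\theta=\mathcal P_\zeta(y)\in(0,1]$, we obtain

$$I\ge\mathcal Q_\zeta(y)+I\sqrt{1-\theta}\ge I\big(\sqrt\theta+\sqrt{1-\theta}\big).$$

Thus $\theta=1$ and $y$ is a minimizer. The sequence $y^*=I^{1/2}y$ solves (4) and satisfies $\mathcal P_\zeta(y^*)=I^2$. It belongs to $Y$ since $H^1\subset\mathbb A$.

Testing the quotient with $c_1$ placed at the single site $n$ gives $I^2\le\frac43\mu_na_n^2\le\frac43\mu_n$. Hence $\frac1\pi\int(y_n^*)^4\le\frac43$ for all $n$, and $y^*\in\mathcal S_\zeta$ by lemma 1-ii). Finally, (12) follows from $\mathcal A(y^*)=I^2/4$ and

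$$\mathcal A(y)=\frac{\mathcal Q^2-(\mathcal Q-\mathcal P)^2}{4\mathcal P}\ge\frac{I^2}4-\frac{\langle\mathcal F(y),y\rangle^2}{4\mathcal P(y)} .\qquad\Box$$

**Proof under (H2).** We apply Nehari's method to the reduced action. For $\beta\in\ell^2$ with $\|\beta\|_\infty<\rho$, put

$$\Phi(\beta)=\sigma\mathcal A(y(\beta)),\qquad\Psi(\beta)=\Phi'(\beta)\beta=\sigma\langle L\beta c_1,\beta c_1\rangle-\mathcal N(\beta),\qquad\mathcal P(\beta)=\frac{|h|}8\sum\mu_n\beta_n^4,$$

where $\mathcal N(\beta)=\sigma\sum\mu_n\beta_nf_n(y_n(\beta))^{(1)}$. By (9),

$$|\mathcal N(z\beta)-z^4\mathcal P(\beta)|\le C\rho|z|^4\mathcal P(\beta)\quad\text{for complex }|z|\le2 .$$

We use the identity $\Phi(\beta)=\int_0^1\Psi(z\beta)\,dz/z$ and Cauchy's estimate at $z=1$. For $\rho$ small, depending only on $V$, they give

$$\tfrac18\mathcal P\le\Phi-\tfrac12\Psi\le\mathcal P,\qquad\Psi'(\beta)\beta\le2\Psi-\mathcal P . \tag{13}$$

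Thus $\mathcal M_\xi=\{\beta:\ 0<\|\beta\|_\infty<\rho,\ \Psi(\beta)=0\}$ is a smooth hypersurface. On it,

$$\gamma\|\beta\|_2^2\le2\mathcal P(\beta)\le C\|\beta\|_\infty^2\|\beta\|_2^2 .$$

Hence $\|\beta\|_\infty$ is bounded below on $\mathcal M_\xi$, and the sublevel sets of $\Phi$ in $\mathcal M_\xi$ are bounded in $\ell^2$, uniformly in $\xi$.

Since $0<\sigma a_n\le\delta$, the set $\mathcal M_\xi$ contains a sequence supported at any given site $n$, with $\beta_n^2\le C\delta$. Therefore $I=\inf_{\xi\in\Xi'}\inf_{\mathcal M_\xi}\Phi$ satisfies $0<I\le C\delta^2\mu_n$, for all $n$ and all chains in $\Xi'$. By (13), the points of $\mathcal M_\xi$ with $\Phi\le2I$ satisfy $\|\beta\|_\infty\le C\delta^{1/2}<\rho/2$, where $C$ depends only on $V$. They form a closed subset of $\ell^2$.

Ekeland's principle [17] gives chains $\xi_k\in\Xi'$, points $\beta^k\in\mathcal M_{\xi_k}$ and multipliers $l_k$ such that

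$$\Phi(\beta^k)\to I,\qquad\Phi'(\beta^k)-l_k\Psi'(\beta^k)\to0 .$$

Testing with $\beta^k$ and using (13) shows that $l_k\to0$. Since $\Psi'(\beta^k)$ is bounded, $y^k=y(\beta^k)$ satisfies $\mathcal F_{\xi_k}(y^k)\to0$. After shifts and extraction, $\xi_k\to\zeta$ and $y_n^k\to y_n^*$ at each site, with $\beta^*_0\neq 0$. The convergence holds in $\mathbb A$, and then in $\mathbb A^2$ by the equation. The limit belongs to $\mathcal S_\zeta$, and $\beta^*\in\mathcal M_\zeta$.

We claim that $\Phi(\beta^*)=I$. The on-site functional

$$\mathcal E(y)=\sigma\sum_n\frac{\mu_n}\pi\int_0^{2\pi}\big(\tfrac12y_nf_n(y_n)-F_n(y_n)\big)$$

satisfies $\mathcal E(y(\beta))=\Phi-\frac12\Psi\ge0$. Choose $N_k\to\infty$ so slowly that $y^k1_{|n|\le N_k+1}\to y^*$ in $Y$, and put $z^k=y^k1_{|n|>N_k}$. Then $\Pi\mathcal F_{\xi_k}(z^k)\to0$, so (8) gives $\liminf\mathcal E_{\xi_k}(z^k)\ge0$. Since

$$\mathcal E_{\xi_k}(y^k)=\mathcal E_\zeta(y^*)+\mathcal E_{\xi_k}(z^k)+o(1),$$

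we obtain $\Phi(\beta^*)\le I$, which proves the claim.

Lastly, let $y$ be close to $y^*$, with first harmonic $\beta$, and let $\varepsilon=\|\mathcal F_\zeta(y)\|_X$. By (8), $\|y-y(\beta)\|_Y$ and $\Psi(\beta)$ are $O(\varepsilon)$. By (13), $z\beta\in\mathcal M_\zeta$ for some real $z=1+O(\varepsilon)$. Taylor's formula at $y$ then gives

$$I\le\sigma\mathcal A(y(z\beta))=\sigma\mathcal A(y)+O(\varepsilon^2),$$

which is (12). $\Box$

### 5.2 Persistence

The solution $y^*$ may be degenerate. The next lemma shows that a degeneracy is necessarily of finite odd order.

**Lemma 7.** *Let $\zeta$ and $y^*$ be as in lemma 6, and let $\varepsilon>0$. Every chain $\xi$ in some neighbourhood of $\zeta$ in $\Xi$ has a real solution $y\in\mathcal S_\xi$ with $\|y-y^*\|_Y<\varepsilon$.*

**Proof.** Write (4) as $H(\xi,y):=y-\mathcal G_\xi f_\xi(y)=0$. The map $H$ is continuous. So is $D_yH$ in operator norm, because $\mathcal G_\xi$ is strongly continuous and $f'_\xi(y)$ is a norm-continuous family of compact operators. By lemmas 1 and 2, sequences close to $y^*$ take values in $\mathcal B$. If $D\mathcal F_\zeta(y^*)$ is invertible, the implicit function theorem concludes the proof.

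Otherwise, by (11), its kernel is spanned by a real $\varphi$ with $\langle\varphi,\varphi\rangle=1$, where the pairing is that of $\zeta$. The operator is symmetric and of index $0$, so its range is the orthogonal of $\varphi$. The implicit function theorem thus applies to

$$H(\xi,y)=b\,\mathcal G_\zeta\varphi,\qquad\langle\varphi,y-y^*\rangle=s .$$

It gives continuous functions $y(\xi,s)$ and $b(\xi,s)\in\mathbb R$ near $(\zeta,0)$, which are analytic in $s$.

For $\xi=\zeta$ one has $\mathcal F_\zeta(y(s))=b(s)\varphi$. Consequently $b(0)=b'(0)=0$ and $\frac d{ds}\mathcal A_\zeta(y(s))=b(s)$. By theorem 2, $b$ is not identically zero. Thus $b(s)=b_0s^k+O(|s|^{k+1})$, with $b_0\ne0$ and $k\ge2$. Inequality (12) reads

$$\frac{\sigma b_0}{k+1}s^{k+1}+O(|s|^{k+2})\ge-Cs^{2k}$$

for both signs of $s$. Since $2k\ge k+2$, the integer $k$ is odd.

Hence $b(\zeta,s_0)$ and $b(\zeta,-s_0)$ have opposite signs for every small $s_0>0$. For fixed $s_0$, this remains true for $\xi$ close to $\zeta$. The intermediate value theorem gives a zero of $b(\xi,\cdot)$ in $(-s_0,s_0)$, and thus the required solution. $\Box$

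### 5.3 Proof of theorem 1

Let $\xi\in\Xi$. Apply lemma 6 to the closure of $\{\tau_j\xi:\ j\in\mathbb Z\}$. The resulting solution has $\beta^*\ne0$, by lemmas 1 and 2. Apply lemma 7 with $\varepsilon\le\frac12\min(\eta_0,\|\beta^*\|_\infty)$, and let $O$ be an open neighbourhood of $\zeta$ provided by that lemma.

Some translate $\tau_j\xi$ belongs to $O$, so $\tau_{-j}O$ is a neighbourhood of $\xi$. Every chain in it has a real solution in $\mathcal S$ within distance $\varepsilon$ of one fixed translate of $y^*$. These solutions satisfy $\|\beta\|_\infty\ge\frac12\|\beta^*\|_\infty$, and $\|y_n\|\le\eta_0$ outside a fixed interval.

Finitely many such neighbourhoods cover the compact set $\Xi$. By lemma 3 there are therefore $c,C>0$ such that **every** chain in $\Xi$ has a real solution in $\mathcal S$ with

$$\sup_n|\beta_n|\ge c,\qquad\|y_n\|+\|y_n''\|\le Ce^{-\kappa|n|}.$$

Applying this to $\tau_m\xi$ and shifting back gives i) and the first part of ii). The second part follows from lemmas 1 and 2. The period $2\pi/\omega$ is minimal because the first harmonic is nonzero. $\Box$

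## 6. Application to weakly inhomogeneous chains

We now deduce that the complete reduced recurrence of [1], including all higher order terms, has homoclinic orbits for arbitrary defect sequences.

**Theorem 3.** *Let $V(x)=x^2/2+x^4/4$, and fix a homogeneous chain with any positive coupling and upper band edge $\omega_+$. There exist $\varepsilon_1,C>0$ such that the following holds for $0<\varepsilon<\varepsilon_1$. Suppose that the coefficients of $\xi$ differ from the homogeneous ones by at most $\varepsilon$, that $|\omega-\omega_+|\le\varepsilon$, and that $\omega>\omega_{\max}(\xi)$. Then (1) has infinitely many breathers of frequency $\omega$ with $\sup_n\|x_n\|_{H^2}\le C\varepsilon^{1/4}$. They correspond to orbits homoclinic to $0$ of the reduced recurrence in theorem 3 of [1].*

**Proof.** Assumption (H1) holds for small $\varepsilon$. We repeat the argument of section 5.3 on the closure of the translates of $\xi$.

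For the homogeneous chain at $\omega=\omega_+$, the form $\mathcal Q(\beta c_1)$ is a multiple of $\sum(\beta_n+\beta_{n+1})^2$. In lemma 6, use the test sequence $(-1)^nc_1$ on $\lceil1/\varepsilon\rceil$ consecutive sites. It has $\mathcal Q\le C$ and $\mathcal P\ge1/(C\varepsilon)$. Thus $I^2\le C\varepsilon$, and all the ground states used in the argument satisfy $\|\beta^*\|_\infty\le C\varepsilon^{1/4}$.

The breathers of section 5.3 obey the same bound with a larger constant. Lemma 1-i) and equation (4) then give the bound in $H^2$. For small $\varepsilon$, these solutions lie in the neighbourhood of $0$ where the reduction of [1] applies. $\Box$

The method has the following limits. The maximal distance between breathers comes from a compactness argument and is not explicit. We do not determine the stability of the breathers, or the defect strengths at which the tangent bifurcations of [1] occur. Frequencies in inner spectral gaps are not treated. For a general potential at large coupling we have no analogue of the complex bound in lemma 1, and the existence of breathers in every such chain is not settled here.

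## References

[1] G. James, B. Sánchez-Rey, J. Cuevas, Breathers in inhomogeneous nonlinear lattices: an analysis via centre manifold reduction, arXiv:0710.4114; Rev. Math. Phys. 21 (2009), 1–59. Theorem numbers refer to the preprint.

[2] G. James, Centre manifold reduction for quasilinear discrete systems, J. Nonlinear Sci. 13 (2003), 27–63.

[3] R. S. MacKay, S. Aubry, Proof of existence of breathers for time-reversible or Hamiltonian networks of weakly coupled oscillators, Nonlinearity 7 (1994), 1623–1643.

[4] J.-A. Sepulchre, R. S. MacKay, Discrete breathers in disordered media, Physica D 113 (1998), 342–345.

[5] C. Albanese, J. Fröhlich, Perturbation theory for periodic orbits in a class of infinite dimensional Hamiltonian systems, Commun. Math. Phys. 138 (1991), 193–205.

[6] S. Aubry, G. Kopidakis, V. Kadelburg, Variational proof for hard discrete breathers in some classes of Hamiltonian dynamical systems, Discrete Contin. Dyn. Syst. B 1 (2001), 271–298.

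[7] D. Bambusi, S. Paleari, T. Penati, Existence and continuous approximation of small amplitude breathers in 1D and 2D Klein-Gordon lattices, arXiv:0909.3467.

[8] D. E. Pelinovsky, T. Penati, S. Paleari, Existence and stability of Klein-Gordon breathers in the small-amplitude limit, arXiv:1905.11647.

[9] A. Pankov, Gap solitons in periodic discrete nonlinear Schrödinger equations, Nonlinearity 19 (2006), 27–40.

[10] D. Ma, Z. Zhou, Existence and multiplicity results of homoclinic solutions for the DNLS equations with unbounded potentials, Abstr. Appl. Anal. (2012), article 703596.

[11] F. Alessio, P. Caldiroli, P. Montecchiari, Genericity of the existence of infinitely many solutions for a class of semilinear elliptic equations in $\mathbb R^N$, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 27 (1998), 47–68.

[12] S. Ushiki, Sur les liaisons-cols des systèmes dynamiques analytiques, C. R. Acad. Sci. Paris 291 (1980), 447–449.

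[13] S. Friedland, J. Milnor, Dynamical properties of plane polynomial automorphisms, Ergodic Theory Dynam. Systems 9 (1989), 67–99.

[14] M. Miklavčič, A sharp condition for existence of an inertial manifold, J. Dynam. Differential Equations 3 (1991), 437–456.

[15] P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 1, Ann. Inst. H. Poincaré Anal. Non Linéaire 1 (1984), 109–145.

[16] H. Brezis, E. Lieb, A relation between pointwise convergence of functions and convergence of functionals, Proc. Amer. Math. Soc. 88 (1983), 486–490.

[17] I. Ekeland, On the variational principle, J. Math. Anal. Appl. 47 (1974), 324–353.
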